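\documentclass[12pt,journal,compsoc]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Group Testing with Quantum Pools:\\ optimal algorithms for any number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEcompsoctitleabstractindextext{%
\begin{abstract}
We study the identification of $k$ defectives among $n$ items when pools can be tested in quantum superposition. Sequential algorithms are known to need $\Theta(\sqrt k)$ queries, while for a single round of parallel queries the known bounds were $\Omega(k)$ and $O(k\log k)$. We close this gap and determine the leading constant: for $k\to\infty$ with $k=o(n)$, the optimal number of non-adaptive queries is $(1+o(1))k/\log 2$. This value is attained by superposing all the designs in which each item belongs to exactly one pool. Below it, the success probability of every algorithm tends to zero. We also prove that one round of $O(k)$ queries suffices when $k$ is only an upper bound on the number of defectives, and that with $w$ queries per round the optimal number of rounds is $\Theta(1+\sqrt{k/w})$. Finally, we give an explicit zero-error sequential algorithm which uses on average $O(\sqrt k)$ queries and $O(n\sqrt k)$ one-qubit operations.
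\end{abstract}
\begin{IEEEkeywords}
Group testing, quantum query complexity, non-adaptive algorithms
\end{IEEEkeywords}}

\maketitle

\section{Introduction}

In {\sl Group Testing} a population of items hides a few {\sl defectives}, and these must be found by testing {\sl pools} of items. A test reveals only whether its pool is {\sl positive}, that is, whether it holds some defective. The problem goes back to the screening of blood samples \cite{Dorfman} and has since found uses in biology, communications and data processing, for which we refer to \cite{DuHwang,AJS}. Each test yields one bit, so finding $k$ defectives among $n$ items takes at least of order $k\log(n/k)$ tests.

In {\sl Quantum Group Testing}, introduced by Ambainis and Montanaro \cite{AM}, a query may be a superposition of pools. The dependence on $n$ then disappears: $O(k)$ queries suffice \cite{AM}, and Belovs proved that the optimal number is $\Theta(\sqrt k)$ \cite{Belovs}. The problem is the same as learning a disjunction from membership queries. It and its variants are the main tools in quantum algorithms for testing juntas \cite{ABRW} and for learning graphs \cite{MS}. Throughout this paper the tests are free of errors.

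Three distinctions will be needed to state our results. First, the number of defectives may be {\sl known} or only {\sl bounded}. Second, algorithms differ in their number of {\sl rounds}, a round being a batch of queries made in parallel. One-round algorithms are called {\sl non-adaptive}. As in the classical case they are of special interest, since no test has to wait for another. On a quantum computer the number of rounds also measures how long coherence must be kept \cite{JMW}. Third, an algorithm with few queries may or may not come with a small {\sl circuit}. The algorithm of \cite{Belovs} is derived from a solution of a semidefinite program, which does not by itself provide one.

Here we determine the optimal non-adaptive cost, with its sharp constant when $k$ is known. We then obtain the whole trade-off between rounds and queries. All our algorithms are explicit. The next section gives the precise statements.

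\section{Notation and results}
\label{results}

Let $V=\{1,\dots,n\}$ be the set of items and $D\subset V$ the set of defectives. Items outside $D$ are called {\sl good}. Logarithms are natural. For a pool $Q\subset V$ let $t_D(Q)=1$ if $Q\cap D\neq\emptyset$ and $t_D(Q)=0$ otherwise. A {\sl query} is the unitary map
\begin{equation}
O_D\ket{Q}\ket{b}:=\ket{Q}\ket{b\oplus t_D(Q)},
\end{equation}
where $Q$ is stored in $n$ qubits and $b$ is the {\sl answer qubit}. If the answer qubit is in the state $\ket-$, the query multiplies the amplitude by $(-1)^{t_D(Q)}$. If it is in the state $\ket+$, the query does nothing. A round of {\sl width} $w$ is one application of $O_D^{\otimes w}$. Before, between and after the rounds, any quantum operation independent of $D$ is allowed.

We say that an algorithm {\sl identifies} $D$ if it outputs $D$ with probability at least $2/3$. We consider three optimal values:\\
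(i) $\overline T(n,k)$, the least width of a one-round algorithm which identifies every $D$ with $|D|=k$;\\
(ii) $\overline T_{\le}(n,k)$, the same quantity for $|D|\le k$;\\
(iii) $\overline R(n,k,w)$, the least number of rounds of width $w$ needed to identify every $D$ with $|D|\le k$.

Our main results are the following. They are proved in Sections \ref{regular}, \ref{unknown} and \ref{rounds}, respectively.

\begin{theorem}
\label{th:sharp}
When $k\to\infty$ and $k/n\to0$,
\begin{equation}
\lim\frac{\overline T(n,k)}{k}=\frac1{\log 2}.
\end{equation}
\end{theorem}

\begin{theorem}
\label{th:atmost}
Uniformly in $n\ge k\ge1$,
\begin{equation}
\overline T_{\le}(n,k)=\Theta(k).
\end{equation}
\end{theorem}

\begin{theorem}
\label{th:tradeoff}
Uniformly in $n\ge k\ge 1$ and $w\ge1$,
\begin{equation}
\overline R(n,k,w)=\Theta\bigl(1+\sqrt{k/w}\bigr).
\end{equation}
\end{theorem}

As far as we know, the best bounds previously available for one round were
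\begin{equation}
\label{old}
\Omega(k)\le \overline T(n,k)\le \overline T_{\le}(n,k)\le O(k\log k).
\end{equation}
The lower bound is in \cite{Belovs}. The upper bound follows by repeating the basic step of \cite{AM} without adaptivity. That step is a form of Fourier sampling \cite{BV,AS} which returns a random defective, so the logarithm is that of the coupon collector. For several rounds, running the algorithm of \cite{Belovs} on $w$ random parts of $V$ gives $\overline R=O(\sqrt{k/w+\log w})$. Theorem \ref{th:tradeoff} removes the logarithmic term, and its proof does not use \cite{Belovs}.

We now describe algorithms which attain these values. A {\sl column} is a subset $c$ of $\{1,\dots,T\}$, to be read as the list of pools that contain a given item. Any probability distribution $\nu$ on columns defines a one-round algorithm $\mathcal A(\nu)$ of width $T$:\\
(a) give each item a register in the state $\ket\nu:=\sum_c\sqrt{\nu(c)}\ket c$;\\
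(b) from the columns $c_1,\dots,c_n$ compute the pools $Q_a=\{i: a\in c_i\}$, query them with all answer qubits in the state $\ket-$, and uncompute them;\\
(c) measure each register with $\{\proj\nu,1-\proj\nu\}$ and output the items which give the second outcome.

By {\sl $L$ copies} of $\mathcal A(\nu)$ we mean $L$ independent runs in the same round, followed by the union of their outputs. The simplest choice of $\nu$ is already optimal.

\begin{theorem}
\label{th:regular}
Let $T=\lceil k/\log2\rceil$ and let $\nu$ be uniform on the $T$ columns of size one. For every $n$ and every $D$ with $|D|=k$, the error probability of $\mathcal A(\nu)$ is at most
\begin{equation}
(1-\log 2)\log2+O(1/k)=0.2126\ldots+O(1/k).
\end{equation}
With $L$ copies, $L$ fixed, it is $O(k^{1-L})$.
\end{theorem}

With this choice about half of the pools are negative, as in the optimal classical two-stage designs of M\'ezard and Toninelli \cite{MT}. The effect is different here: it makes each defective interfere destructively with itself. It is essential that the number of pools per item is fixed.

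\begin{remark}
\label{rem:poisson}
Suppose that under $\nu$ each pool contains the item independently with probability $\theta$. When $|D|=k$, a given defective is missed with probability $(1-4\theta(1-\theta)^k)^T$. Hence, whatever $\theta$ is, the mean number of missed defectives is bounded only if $T\ge(e/4-o(1))k\log k$.
\end{remark}

The cancellation behind Theorem \ref{th:regular} is tuned to the value of $|D|$. A suitable mixture of columns achieves it for all values at once.

\begin{theorem}
\label{th:mixture}
For all large $k$ there is a distribution $\nu$ on columns, with $T=O(k)$, such that three copies of $\mathcal A(\nu)$ have error probability at most $k^{-1/2+o(1)}$ for every $n$ and every $D$ with $|D|\le k$.
\end{theorem}

For sequential algorithms, Montanaro and Shao \cite{MS} used \cite{ABRW} to obtain $\widetilde O(\sqrt k)$ queries in time $\widetilde O(n\sqrt k)$. The next result removes the logarithmic factors. We count arbitrary one- and two-qubit gates at unit cost.

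\begin{theorem}
\label{th:sweep}
(a) There is a sequential algorithm which stops almost surely and always outputs $D$. If $|D|\le k$ it makes on average at most $10\sqrt k$ queries. Its only other quantum operations are $O(n)$ one-qubit rotations and measurements per query.

(b) If $|D|=k$ is known, $D$ can be found with certainty using $(\pi/\sqrt{2\log2}+o(1))\sqrt k$ queries and $O(n\sqrt k)$ gates in the worst case.
\end{theorem}

Two constants are left undetermined. Our proof shows that Theorem \ref{th:sharp} holds for any required success probability in $(0,0.787)$. For success probability tending to one, we only know that the constant lies between $1/\log2$ and $2/\log 2$. We also do not find the best constant in Theorem \ref{th:atmost}.

The paper is organized as follows. Section \ref{lower} contains a lower bound valid for all one-round algorithms (Theorem \ref{th:lower}). In Section \ref{regular} we prove Theorem \ref{th:regular}, which matches this bound and gives Theorem \ref{th:sharp}. Section \ref{unknown} is devoted to Theorems \ref{th:mixture} and \ref{th:atmost}. In Section \ref{rounds} we prove Theorem \ref{th:sweep} and combine it with Theorem \ref{th:mixture} to obtain Theorem \ref{th:tradeoff}.

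\section{Lower bound on $\overline T(n,k)$}
\label{lower}

The following bound allows arbitrary entanglement between the queries and an arbitrary final measurement.

\begin{theorem}
\label{th:lower}
Fix $\varepsilon\in(0,1)$ and let $D$ be uniform among the subsets of size $k$. When $k\to\infty$ and $k/n\to0$, any one-round algorithm of width $T\le(1-\varepsilon)k/\log2$ outputs $D$ with probability tending to zero.
\end{theorem}

A {\sl design} $X$ is a list of at most $T$ pools. Given $A\subset V$, an item is {\sl exposed} if it belongs to a pool of $X$ which is disjoint from $A$. Let $\mathcal E(X,A)$ be the set of exposed items. This set can only shrink when $A$ grows. The idea of the proof is that below $k/\log 2$ every design exposes fewer than half of the items, and that no superposition of such designs is enough.

We need three lemmas, which are proved after the theorem. In the first two, $A$ contains each item independently with probability $p$. Lemma \ref{lem:mean} is a form of the bound on undetermined items in \cite{MT}, and we follow the argument given there. Lemma \ref{lem:dim} is a dimension count of the kind used in \cite{FGGS}.

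\begin{lemma}
\label{lem:mean}
For every design $X$,
\begin{equation}
\E|\mathcal E(X,A)|\le n\Bigl(1-e^{-(\log2)^2T/(np)}\Bigr).
\end{equation}
\end{lemma}

\begin{lemma}
\label{lem:tail}
Fix $c,\eta>0$. If $np\to\infty$ and $T\le cnp$, then, uniformly in $X$, with probability tending to one
\begin{equation}
|\mathcal E(X,A)|\le n\bigl(1-e^{-c(\log2)^2}+\eta\bigr).
\end{equation}
\end{lemma}

\begin{lemma}
\label{lem:dim}
Let $B$ be uniform among the $m$-subsets of a set $R$ of size $2m$. Let
\[
\psi_B=\sum_X(-1)^{f_X(B)}v_X,
\]
where the vectors $v_X$ are orthogonal and $\sum_X\|v_X\|^2=1$. Suppose that $f_X(B)$ depends only on $B\cap R_X$ for some $R_X\subset R$. Then, for any $\ell$, a measurement of $\psi_B$ returns $B$ with probability at most
\begin{equation}
\label{dim}
2\binom{2m}{m}^{-1}\sum_{j\le\ell}\binom{2m}{j}+2\sum_{X:|R_X|>\ell}\|v_X\|^2.
\end{equation}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:lower}]
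By enlarging the workspace we may assume that the state before the round is pure. Expand it in the standard basis of the pool registers and the basis $\ket\pm$ of the answer qubits. To each basis element $X$ we associate the design made of the pools whose answer qubit is $\ket-$. The state after the round is
\begin{equation}
\psi_D=\sum_X(-1)^{f_X(D)}v_X,
\end{equation}
where $f_X(D)$ is the number of positive pools of this design. The $v_X$ are orthogonal and do not depend on $D$.

Fix an integer $m$ and generate $D$ in three steps. Choose a uniform set $D_0$ of size $k-m$, then a uniform set $R\subset V\setminus D_0$ of size $2m$, then a uniform set $B\subset R$ of size $m$. Put $D=D_0\cup B$. We let the final measurement depend on $D_0$ and $R$, which can only help. Pools that meet $D_0$ are positive whatever $B$ is, and the other pools consist of exposed items. Therefore $f_X(D_0\cup B)$ depends only on $B\cap R_X$, where
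\[
R_X:=R\cap\mathcal E(X,D_0).
\]

Let
\[
p=\Bigl(1-\frac\varepsilon2\Bigr)\frac kn,\qquad c=\frac{1-\varepsilon}{(1-\varepsilon/2)\log2}.
\]
Then $T\le cnp$ and $c<1/\log2$, so there is $\eta>0$ with
\[
1-e^{-c(\log2)^2}=\tfrac12-4\eta .
\]
With probability $1-o(1)$ the set $A$ of Lemma \ref{lem:tail} has at most $k-m$ items, and it can then be completed at random to a uniform set of size $k-m$. By monotonicity and Lemma \ref{lem:tail}, we have $|\mathcal E(X,D_0)|\le(\frac12-3\eta)n$ with probability $1-o(1)$, uniformly in $X$.

Since $k/n\to0$, on this event the exposed items form a fraction at most $\frac12-2\eta$ of $V\setminus D_0$. Given such a $D_0$, the variable $|R_X|$ is hypergeometric, with mean at most $(1-4\eta)m$ and variance at most $m/2$. Put $\ell=(1-2\eta)m$. Chebyshev's inequality gives
\begin{equation}
\mathbb P(|R_X|>\ell)\le\frac1{8\eta^2m}+o(1).
\end{equation}

Now apply Lemma \ref{lem:dim} and average over $D_0$ and $R$. Hoeffding's inequality gives $\sum_{j\le\ell}\binom{2m}j\le4^me^{-4\eta^2m}$, and $\binom{2m}m\ge4^m/(2m+1)$. The upper limit of the success probability is thus at most
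\[
2(2m+1)e^{-4\eta^2m}+\frac1{4\eta^2m}.
\]
Letting $m\to\infty$ concludes the proof.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:mean}}

Let $q=1-p$. The events $\{Q\cap A\ne\emptyset\}$ are increasing in $A$. By the Harris--FKG inequality \cite{FKG}, the probability of an intersection of such events is at least the product of their probabilities. So item $i$ is not exposed with probability at least $e^{-h_i}$, where
\[
h_i:=\sum_{Q\in X:\ i\in Q}\bigl|\log(1-q^{|Q|})\bigr|.
\]
A non-empty pool $Q$, with $y=q^{|Q|}$, contributes to $\sum_ih_i$ the amount
\begin{equation}
|Q|\,|\log(1-y)|=\frac{\log y\,\log(1-y)}{|\log q|}\le\frac{(\log2)^2}{p}.
\end{equation}
Here we used $|\log q|\ge p$ and the fact that $\log y\log(1-y)$ is maximal at $y=1/2$. Indeed this function is symmetric about $1/2$, and its derivative has the sign of $(1-y)\log(1-y)-y\log y$, which is concave on $[0,1/2]$ and vanishes at both ends.

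Hence $\sum_ih_i\le T(\log2)^2/p$, and Jensen's inequality gives $\sum_ie^{-h_i}\ge ne^{-(\log2)^2T/(np)}$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:tail}}

Fix $K\ge1$. Call a pool {\sl large} if it has more than $K/p$ items, and {\sl small} otherwise. The function $d\mapsto de^{-pd}$ decreases for $d\ge1/p$. So the mean number of items exposed by large pools is at most
\[
T\,\frac Kp\,e^{-K}\le cKe^{-K}n .
\]
By Markov's inequality this number exceeds $\eta n/2$ with probability at most $2cKe^{-K}/\eta$.

The sizes of the small pools add up to at most $cKn$. Call an item {\sl heavy} if it belongs to more than $\Delta:=4cK/\eta$ small pools. There are at most $\eta n/4$ heavy items. Let $X'$ consist of the small pools with the heavy items deleted. An item which is not heavy and is exposed by a small pool of $X$ belongs to $\mathcal E(X',A)$.

Adding one item to $A$ affects at most $\Delta$ pools of $X'$, so it changes $|\mathcal E(X',A)|$ by at most $\Delta K/p$. The Efron--Stein inequality \cite{BLM} then gives
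\[
\Var|\mathcal E(X',A)|\le np\,(\Delta K/p)^2=o(n^2).
\]
By Lemma \ref{lem:mean} applied to $X'$ and Chebyshev's inequality,
\[
|\mathcal E(X',A)|\le n\bigl(1-e^{-c(\log2)^2}+\eta/4\bigr)
\]
with probability $1-o(1)$. Adding the three contributions, the bound of the lemma fails with probability at most $2cKe^{-K}/\eta+o(1)$. Since $K$ is arbitrary, the result follows. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:dim}}

Write $\psi_B=\psi_B'+\psi_B''$, where $\psi'_B$ collects the terms with $|R_X|\le\ell$. For such $X$, the function $B\mapsto(-1)^{f_X(B)}$ is a linear combination of the characters $(-1)^{|B\cap J|}$ with $J\subset R_X$. Hence
\[
\psi'_B=\sum_{J\subset R:\ |J|\le\ell}(-1)^{|B\cap J|}u_J
\]
for vectors $u_J$ which do not depend on $B$. Let $P$ be the projector onto their span, and let $\{M_B\}$ be the positive operators of the measurement. Since $\|\psi'_B\|\le1$,
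\[
\sum_B\langle\psi'_B,M_B\psi'_B\rangle\le\sum_B\operatorname{tr}(M_BP)\le\sum_{j\le\ell}\binom{2m}j .
\]
Combining this with
\[
\langle\psi_B,M_B\psi_B\rangle\le2\langle\psi'_B,M_B\psi'_B\rangle+2\|\psi''_B\|^2
\]
and averaging over $B$ gives \eqref{dim}. \hfill$\blacksquare$

\section{Upper bound on $\overline T(n,k)$ via one pool per item}
\label{regular}

We prove here Theorem \ref{th:regular}, which settles the asymptotics of $\overline T(n,k)$.

\begin{IEEEproof}[Proof of Theorem \ref{th:sharp}]
The error bound of Theorem \ref{th:regular} is below $1/3$ for large $k$. Theorem \ref{th:lower} gives the matching lower bound.
\end{IEEEproof}

All our one-round algorithms are analyzed through the following formula.

\begin{lemma}
\label{lem:miss}
The algorithm $\mathcal A(\nu)$ never outputs a good item. It misses a given defective with probability $\E[\gamma^2]$, where
\begin{equation}
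\label{gamma}
\gamma:=\sum_c\nu(c)(-1)^{|c\setminus U|}
\end{equation}
and $U$ is the union of $|D|-1$ independent columns with law $\nu$. With $L$ copies this probability is $(\E[\gamma^2])^L$.
\end{lemma}

\begin{IEEEproof}
Step (b) multiplies $\ket{c_1,\dots,c_n}$ by $(-1)^{|\bigcup_{i\in D}c_i|}$. This sign does not involve the good items, so their registers stay in the state $\ket\nu$.

Fix $i\in D$ and the columns of the other defectives, and let $U$ be the union of the latter. The sign equals $(-1)^{|U|}(-1)^{|c_i\setminus U|}$, so the register of $i$ has overlap $\pm\gamma$ with $\ket\nu$. Different values of the other columns are orthogonal and carry the weights of independent samples from $\nu$. This gives $\E[\gamma^2]$. Distinct copies are independent.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:regular}]
Let $Y$ be the number of pools outside $U$, that is, the number of empty boxes when $k-1$ balls are thrown into $T$ boxes. By \eqref{gamma}, $\gamma=1-2Y/T$. One given box is empty with probability
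\[
\rho=(1-1/T)^{k-1}=\tfrac12+O(1/k).
\]
Two given boxes are empty with probability
\begin{align*}
\rho_2&=\rho^2\bigl(1-(T-1)^{-2}\bigr)^{k-1}\\
&=\rho^2\bigl(1-k/T^2+O(k^{-2})\bigr).
\end{align*}
Therefore
\begin{align*}
\Var Y&=T\rho(1-\rho)+T(T-1)(\rho_2-\rho^2)\\
&=(T-k)/4+O(1),
\end{align*}
and
\begin{equation}
\E[\gamma^2]=(1-2\rho)^2+\frac{4\Var Y}{T^2}=\frac{T-k}{T^2}+O(k^{-2}).
\end{equation}
By Lemma \ref{lem:miss} and a union bound, $L$ copies fail with probability at most $k(\E[\gamma^2])^L$. Since $k/T=\log2+O(1/k)$, both claims follow.
\end{IEEEproof}

Remark \ref{rem:poisson} also follows from Lemma \ref{lem:miss}. In that case $\gamma=(1-2\theta)^Y$, and $Y$ is binomial with parameters $T$ and $(1-\theta)^{k-1}$. This gives the stated probability, and it remains to use $\theta(1-\theta)^k\le1/(ek)$.

\section{$O(k)$ queries are enough (also) when $|D|$ is unknown}
\label{unknown}

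In this section we prove Theorem \ref{th:mixture}. Its consequence for $\overline T_\le$ uses the following theorem of Zalka \cite{Zalka} (see also \cite{JMW}): a quantum algorithm of width $w$ which finds a unique marked element among $k\ge2$ with probability at least $2/3$ needs $\Omega(\sqrt{k/w})$ rounds.

As noted in \cite{AM,Belovs}, group testing contains this search problem. If $D=\{1,\dots,k\}\setminus\{i\}$, then $Q$ is negative exactly when $Q\cap\{1,\dots,k\}\subset\{i\}$. One query to the search oracle for $i$ decides this. Since at least one round is always needed,
\begin{equation}
\label{zalka}
\overline R(n,k,w)=\Omega\bigl(1+\sqrt{k/w}\bigr).
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{th:atmost}]
By \eqref{zalka}, one round requires width $\Omega(k)$. The upper bound is Theorem \ref{th:mixture}, applied with $k$ replaced by a large constant when $k$ is small.
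\end{IEEEproof}

To prove Theorem \ref{th:mixture} we must make $\gamma$ small for every value of $|D|/k$, while keeping a bounded number of pools per defective. In other words, the parity of $|c\setminus U|$ must be a fair coin although the probability of a negative pool is unknown. This resembles the simulation of one coin by another \cite{NP}, where the cost is also controlled by making expensive steps rare.

For $s>0$ and $x\ge0$ let
\[
y_s(x):=1-e^{-sx},\qquad \sigma(x):=1-2y_{1/10}(x).
\]
A {\sl type} is a triple $\tau=(l,s,\delta)$, where $l\ge1$ is an integer, $s\ge1$ is real and $\delta\in\{0,1\}$. Its {\sl bias} and its {\sl cost} are
\begin{equation}
g_\tau:=y_s^{\,l}\,(-\sigma)^\delta,\qquad \mathrm{cost}(\tau):=\frac l{2s}+10\,\delta .
\end{equation}

\begin{lemma}
\label{lem:flat}
For all large $k$ there is a probability distribution $(\omega_\tau)$ on types such that\\
(i) $|\sum_\tau\omega_\tau g_\tau(x)|\le1/k$ for all $x\in[0,1]$;\\
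(ii) $\sum_\tau\omega_\tau\,\mathrm{cost}(\tau)$ is at most an absolute constant;\\
(iii) the number of types in its support, and their parameters $l$ and $s$, are at most $k^{o(1)}$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:mixture}]
Call $\tau$ {\sl rare} if $\omega_\tau<k^{-1/2}$. By (iii), the rare types have total weight $\omega_0\le k^{-1/2+o(1)}$.

To each type $\tau=(l,s,\delta)$ which is not rare we give $l+\delta$ {\sl layers} of pools, all disjoint from one another and from those of other types. A layer $\lambda$ has a {\sl rate} $\phi_\lambda$ and a {\sl load} $s_\lambda$. The first $l$ layers have $(\phi_\lambda,s_\lambda)=(1/2,s)$. The additional layer, if $\delta=1$, has $(\phi_\lambda,s_\lambda)=(1,1/10)$. With these choices
\begin{equation}
\label{product}
g_\tau(x)=\prod_{\lambda\text{ of }\tau}\bigl(1-2\phi_\lambda e^{-s_\lambda x}\bigr).
\end{equation}
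The number of pools in layer $\lambda$ is
\[
N_\lambda:=\lceil\phi_\lambda\omega_\tau k/s_\lambda\rceil\ge k^{1/2-o(1)}.
\]
By (ii) and (iii), the total number of pools is
\[
T\le k\sum_\tau\omega_\tau\,\mathrm{cost}(\tau)+k^{o(1)}=O(k).
\]

A column is drawn as follows. Choose $\tau$ with probability $\omega_\tau$. If $\tau$ is rare, the column is empty. Otherwise, independently for each layer $\lambda$ of $\tau$, include with probability $\phi_\lambda$ one uniformly chosen pool of that layer. This defines $\nu$.

Let $1\le|D|\le k$ and $x=(|D|-1)/k$. Let $F_\lambda$ be the fraction of the pools of layer $\lambda$ which lie outside $U$. Formula \eqref{gamma} becomes
\begin{equation}
\label{gammamix}
\gamma=\omega_0+\sum_{\tau\text{ not rare}}\omega_\tau\prod_{\lambda\text{ of }\tau}(1-2\phi_\lambda F_\lambda).
\end{equation}
A column contains a given pool of $\lambda$ with probability $\theta=\phi_\lambda\omega_\tau/N_\lambda$, and $0\le s_\lambda/k-\theta\le s_\lambda/(kN_\lambda)$. Since $\E F_\lambda=(1-\theta)^{|D|-1}$, we get
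\[
|\E F_\lambda-e^{-s_\lambda x}|\le s_\lambda/N_\lambda+s_\lambda^2/k .
\]
A column contains at most one pool of $\lambda$. The events that two distinct pools of $\lambda$ lie outside $U$ are therefore negatively correlated, and $\Var F_\lambda\le1/N_\lambda$. Hence, in $L^2$ norm,
\[
\|F_\lambda-e^{-s_\lambda x}\|_2\le k^{-1/4+o(1)}.
\]
All the factors in \eqref{product} and \eqref{gammamix} lie in $[-1,1]$. We may thus exchange them one at a time, and each type has only $k^{o(1)}$ of them. Together with (i) this gives
\[
\|\gamma\|_2\le\frac1k+2\omega_0+k^{-1/4+o(1)}=k^{-1/4+o(1)}.
\]
By Lemma \ref{lem:miss}, three copies fail with probability at most $k\,\|\gamma\|_2^6\le k^{-1/2+o(1)}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:flat}]
We start from a single type and repeatedly add types of small weight which cancel most of the current bias. The weights are normalized at the end.

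For a power series $f=\sum_lf_l\,y_s^{\,l}$ put
\[
\|f\|_x:=\sum_l|f_l|\,y_s(x)^l .
\]
This norm is submultiplicative and increases with $x$. For $s'\ge s$, the identity $y_s=1-(1-y_{s'})^{s/s'}$ expresses $y_s$ as a series in $y_{s'}$ with non-negative coefficients and no constant term. So $f$ can be expanded again in $y_{s'}$, and doing so does not increase $\|f\|_x$. Since $2y_{1/10}(2)<0.37$, for $x\le2$ we have $\|\sigma\|_x\le2$ and $\|1/\sigma\|_x\le2$. Moreover $1/\sigma=\sum_{r\ge0}(2y_{1/10})^r$ has non-negative coefficients in every variable $y_s$ with $s\ge1$.

For $j\ge0$ let
\[
x_j:=1+2^{-j},\quad M_j:=\lceil e^{32\cdot4^j}\rceil,\quad s_j:=\frac{\log M_j}{x_j}.
\]
The $s_j$ increase and exceed $1$. We construct finite combinations $f^{(j)}$ of biases with non-negative weights. Each is a series without constant term in some $y_s$ with $s\le s_j$, and satisfies
\begin{equation}
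\label{induction}
\|f^{(j)}\|_{x_j}\le M_j^{-2}.
\end{equation}
To begin, take the type $(L,1,0)$ with weight one, where $L$ is an absolute constant so large that $(1-e^{-2})^L\le M_0^{-2}$.

Given $f^{(j)}$, expand it in $y:=y_{s_j}$. Write it as $f^+-f^-$ by separating its positive and negative coefficients, and put $h:=f^+/\sigma$. The series $h$ and $f^-$ have non-negative coefficients, and
\begin{equation}
\label{mass}
h(x_j)+f^-(x_j)\le2M_j^{-2}.
\end{equation}
For $1\le l\le M_j$, add the type $(l,s_j,0)$ with weight $f^-_l$ and the type $(l,s_j,1)$ with weight $h_l$. Let $[\,\cdot\,]$ denote truncation to degrees at most $M_j$. The new combination is
\begin{align}
f^{(j+1)}&=f^{(j)}+[f^-]-\sigma[h]\nonumber\\
&=\sigma\,(h-[h])-(f^--[f^-]).\label{residual}
\end{align}

We first bound the added cost. Since $y(x_j)=1-1/M_j$, we have $y(x_j)^l\ge1/4$ for $l\le M_j$. By \eqref{mass}, the added weights sum to at most $8M_j^{-2}$. Their cost is at most $8M_j^{-2}(M_j/2+10)$, which is summable in $j$.

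Next we bound the new bias. We have $1-x_{j+1}/x_j\ge2^{-j-2}$, so
\[
M_j\,e^{-s_jx_{j+1}}=M_j^{1-x_{j+1}/x_j}\ge e^{2^{j+3}}.
\]
For $l>M_j$ it follows that
\[
\Bigl(\frac{y(x_{j+1})}{y(x_j)}\Bigr)^l\le4\,y(x_{j+1})^{M_j}\le4\exp\bigl(-e^{2^{j+3}}\bigr).
\]
Using \eqref{mass}, \eqref{residual} and $16M_j^{-2}\le1$, we obtain
\begin{equation}
\label{tower}
\|f^{(j+1)}\|_{x_{j+1}}\le\exp\bigl(-e^{2^{j+3}}\bigr).
\end{equation}
For every $j\ge0$,
\[
e^{2^{j+3}}\ge64\cdot4^{j+1}+2\ge2\log M_{j+1},
\]
so \eqref{induction} holds at step $j+1$.

Stop at the first $j$ for which the right-hand side of \eqref{tower} is at most $1/k$. Then $2^j=O(\log\log k)$, so $M_j=\exp(O((\log\log k)^2))=k^{o(1)}$, which gives (iii). The total weight is at least one, and dividing by it gives (i) and (ii).
\end{IEEEproof}

\section{Upper bounds on $\overline R(n,k,w)$ via rotation and rewinding}
\label{rounds}

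We first prove Theorem \ref{th:sweep}. Each item has one qubit, and all qubits are turned from $\ket0$ to $\ket1$ in small steps. After each step the oracle is used to bring the defectives back to $\ket0$.

Holding a qubit in place by repeated measurement is the principle of interrogation by the Zeno effect \cite{Kwiat}. On its own it would need of order $k$ steps here, because no measurement may fail. We take only of order $\sqrt k$ steps and repair each failure. The repair uses the alternating measurements of Marriott and Watrous \cite{MW}, which were also applied to restore states in \cite{FGHLNS}.

\begin{IEEEproof}[Proof of Theorem \ref{th:sweep}]
(a) Write $\ket\varphi:=\cos\varphi\ket0+\sin\varphi\ket1$. Let $m=\lceil3\sqrt k\rceil$ and $\theta=\pi/(2m)$, where $k\ge1$ need not be an integer. Let $G$ rotate each of the $n$ qubits by the angle $\theta$. We use two measurements, each costing one query.\\
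$\Pi$: query the pool described by the $n$ qubits, with the answer qubit set to $0$, and measure the answer.\\
$\Pi'$: apply $G^{-1}$, perform $\Pi$, and apply $G$.

The algorithm starts from $\ket0^{\otimes n}$ and repeats the following step $m$ times: apply $G$ and perform $\Pi$; then, as long as the last answer of $\Pi$ is positive, perform $\Pi'$ followed by $\Pi$. At the end it measures all qubits and outputs the items whose qubit reads $0$.

Let $d=|D|$. On the qubits of the defectives define $e=\ket0^{\otimes d}$ and $u=\ket\theta^{\otimes d}$. A pool is negative exactly when all these qubits are $0$. Thus $\Pi$ acts on them as the measurement $\{\proj e,1-\proj e\}$, and $\Pi'$ acts as $\{\proj u,1-\proj u\}$. Both act as the identity on the good qubits.

A step ends only with a negative answer of $\Pi$. By induction, after $l$ steps the defective qubits are in the state $e$ and every good qubit is in the state $\ket{l\theta}$. Since $m\theta=\pi/2$, the output is $D$.

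It remains to count the queries. If $d=0$, each step makes one query. Otherwise let
\[
\kappa:=|\langle e,u\rangle|^2=(\cos\theta)^{2d}\in(0,1).
\]
During a step the defective qubits stay in the plane spanned by $e$ and $u$. The first $\Pi$ is negative with probability $\kappa$. A positive answer leaves the unit vector $e^\perp$ of this plane which is orthogonal to $e$. From $e^\perp$, the pair $\Pi',\Pi$ leads to $e$ with probability $2\kappa(1-\kappa)$ and otherwise returns to $e^\perp$. So the step ends almost surely, and its mean number of queries is
\begin{equation}
1+(1-\kappa)\frac{2}{2\kappa(1-\kappa)}=1+\frac1\kappa .
\end{equation}
If $d\le k$, then $\kappa\ge1-k\theta^2\ge1-\pi^2/36>0.72$. Since $m\le4\sqrt k$, the mean total is less than $10\sqrt k$.

(b) Let $\theta_k=\arccos(2^{-1/k})$, $m=\lceil\pi/(2\theta_k)\rceil$ and $\theta=\pi/(2m)$. Then $\langle e,u\rangle=(\cos\theta)^k\ge1/2$. Add an auxiliary qubit and choose $\alpha$ with $\cos\alpha\,(\cos\theta)^k=1/2$. The vectors $e'=e\otimes\ket0$ and $u'=u\otimes\ket\alpha$ have overlap exactly $1/2$. One iteration of amplitude amplification \cite{BHMT} therefore gives
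\[
(1-2\proj{u'})(1-2\proj{e'})\,u'=-e'.
\]

The reflection $1-2\proj{e'}$ costs one query. Indeed, prepare the answer qubit in $\ket-$ if the auxiliary qubit is $0$ and in $\ket+$ otherwise, make the query, undo the preparation, and change the sign when the auxiliary qubit is $0$. The other reflection is its conjugate by $G$ and by the rotation of the auxiliary qubit through $\alpha$. Neither reflection acts on the good qubits.

Each step now applies $G$, rotates the auxiliary qubit through $\alpha$, and applies the two reflections. It has the same effect as a step of (a), and uses two queries and $O(n)$ gates. Since $\theta_k\sim\sqrt{2\log2/k}$, the total number of queries is $2m\sim\pi\sqrt{k/(2\log2)}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:tradeoff}]
The lower bound is \eqref{zalka}. For the upper bound we halve the number of undiscovered defectives until it is at most $w$, and then finish non-adaptively. A defective is removed from the population as soon as it is found.

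Let $K_h=k/2^h$, and let $H\ge0$ be the least integer with $K_H\le w$. For $h<H$, a {\sl pass} at level $h$ is the following procedure. Assign the remaining items independently and uniformly to $w$ groups. On all groups in parallel, run the algorithm of Theorem \ref{th:sweep}(a) with the bound $K:=5K_h/w$ in place of $k$. Abort the runs which have not stopped after $\lceil30\sqrt K\rceil$ rounds. A pass never outputs a good item.

Suppose that at most $K_h$ defectives remain, and fix one of them. By Markov's inequality, with probability at least $3/4$ its group contains at most $4K_h/w$ other defectives. Since $K_h>w$, the group then contains at most $K$ defectives in all. In that case, by Markov's inequality again, the run stops in time with probability at least $2/3$. So each pass finds each remaining defective with probability at least $1/2$.

For $h=0,\dots,H-1$ in turn, make $h+5$ passes at level $h$. If the level starts with at most $K_h$ defectives, the mean number left at its end is at most $2^{-h-5}K_h$. More than $K_{h+1}$ are therefore left with probability at most $2^{-h-4}$. Summing over $h$, with probability at least $7/8$ at most $w$ defectives remain after the last level. The number of rounds used so far is
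\[
\sum_{h<H}(h+5)\,O\Bigl(\sqrt{k/(2^hw)}\Bigr)=O\bigl(\sqrt{k/w}\bigr).
\]

Finally, apply Theorem \ref{th:mixture} with the bound $\max(w,k_0)$, where the constant $k_0$ is so large that the error probability is at most $1/6$. Its $O(w)$ queries fit in $O(1)$ rounds of width $w$. The total error probability is at most $1/8+1/6<1/3$.
\end{IEEEproof}

\end{document}
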